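\documentclass[11pt,a4paper]{article}

\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Sharp Mutual Information Bound\\ for Binary Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that binary random variables $W,Z$ satisfy
\[
 I(W;Z)\le\log2-H\!\left(\frac{1-\sqrt{s^*(W;Z)}}2\right),
\]
with equality if and only if they are independent or form a doubly symmetric
binary source. The inequality was conjectured by Anantharam, Gohari, Kamath,
and Nair and first proved by Guo. Our argument replaces the supremum defining
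$s^*$ by one of two explicit lower bounds: the squared correlation, or the
divergence ratio at a single reflected input. No optimization problem has to be
analyzed, and boundary channels need no separate argument.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The strong data processing constant $s^*(W;Z)$ is the least $\lambda$ such that
$I(U;Z)\le\lambda I(U;W)$ whenever $U-W-Z$ is a Markov chain. It is also the
supremum, over all test inputs, of the ratio of output to input KL
divergence~\cite{ahlswede-gacs,agkn-envelope}. It is at least the squared
maximal correlation, and can be strictly larger.

Conjecture~4 of Anantharam, Gohari, Kamath, and Nair~\cite{allerton} asserts
that, for binary $W$ and $Z$,
\begin{equation}
 I(W;Z)\le\phi\bigl(s^*(W;Z)\bigr),
 \qquad
 \phi(u)=\log2-H\!\left(\frac{1-\sqrt u}{2}\right).
 \label{eq:intro}
\end{equation}
Its intended application, to pairs of Boolean functions, was obtained by
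Pichler, Piantanida, and Matz~\cite{ppm} through Fourier analysis.
Guo~\cite{guo} recently proved \eqref{eq:intro} and found its equality cases.
That proof, the only earlier one we know, studies a maximizer of mutual
information subject to $s^*\le\lambda$. The optimal test input is defined
implicitly by a common tangent, and much of the work goes into locating it and
following it under perturbations. Boundary channels and merging tangency points
require further arguments.

Our proof never uses the optimal test input. The sign of one polynomial divides
the joint laws into two classes. In the first, comparing two second derivatives
gives \eqref{eq:intro} with the squared correlation in place of $s^*$. In the
second, we use a test input that is a rational function of the joint law. Its
divergence ratio decreases as the channel moves toward the first class at
constant mutual information, and the inequality follows.

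Several ingredients come from earlier work. Varying the channel along a level
curve at a fixed input is an idea of~\cite{guo}, where the quantity held
constant is $s^*$. Our reflected input appears in~\cite[Appendix~C]{guo} as a
point of comparison for the optimal one, and Lemma~\ref{lem:scalar} is a
reformulation, with a different proof, of the inequality $Q(\tau_s,L^*)>0$
there. Comparing second derivatives at fixed marginals is the method
of~\cite[Lemma~1]{ppm}; the same second derivative is factored
in~\cite[Section~III]{cwy}. What we add is the division into two classes, the
correlation bound on the first, and the fact that the reflected input by itself
suffices on the second. No result of these papers is assumed.

\section{Problem Setting}
\label{sec:setup}

Our notation follows~\cite{allerton,guo}, with $\bar x=1-x$ and natural
logarithms. Put
\[
 s=\Pr(W=1),\qquad c=\Pr(Z=1\mid W=0),\qquad d=\Pr(Z=0\mid W=1),
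\]
\[
 k=1-c-d,\qquad q(x)=\bar xc+x\bar d=c+kx,\qquad q=q(s).
\]
The binary entropy, divergence, and log-odds are
\[
 H(x)=-x\log x-\bar x\log\bar x,\qquad
 D(x\Vert y)=x\log\frac xy+\bar x\log\frac{\bar x}{\bar y},\qquad
 \ell(x)=\log\frac x{\bar x}.
\]
The two quantities to be compared are
\[
 J=I(W;Z)=H(q)-\bar sH(c)-sH(d),\qquad
 S=s^*(W;Z)=\sup_{x\in[0,1]\setminus\{s\}}\frac{D(q(x)\Vert q)}{D(x\Vert s)},
\]
with the convention $S=0$ when $W$ or $Z$ is constant. A \emph{doubly symmetric
binary source} (DSBS) is a pair with $s=1/2$ and $c=d$.

\begin{theorem}[Guo~\cite{guo}]
\label{thm:main}
Every binary pair satisfies $J\le\phi(S)$, with equality if and only if the pair
is independent or a DSBS.
\end{theorem}

The function $\phi(y^2)=D(\frac{1+y}2\Vert\frac12)$ vanishes together with its
derivative at $y=0$, and
\begin{equation}
 \frac{d^2}{dy^2}\phi(y^2)=\frac1{1-y^2},
 \qquad\text{so}\qquad
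 \phi(u)=\sum_{n\ge1}\frac{u^n}{2n(2n-1)}.
 \label{eq:phi}
\end{equation}
In particular, $\phi$ is strictly increasing on $[0,1]$.

\subsection{Why it is enough to treat \texorpdfstring{$0<s<1$ and $k>0$}{0<s<1 and k>0}}

The pair is independent exactly when $s\in\{0,1\}$ or $k=0$, and then $J=S=0$.
Relabeling $Z$ changes the sign of $k$ and preserves $J$, $S$, and the class of
DSBSs. From now on we assume $0<s<1$ and $k>0$, so that
$0\le c<q<\bar d\le1$.

\subsection{The divergence ratio is an average of squared correlations}

Let $V(x)=\bar x\,c\bar c+x\,d\bar d$, and abbreviate $V=V(s)$. The law of total
variance gives $q(x)(1-q(x))=V(x)+k^2x\bar x$. Hence the squared correlation at
input $x\in(0,1)$ is
\begin{equation}
 \rho^2(x)=\frac{k^2x\bar x}{q(x)(1-q(x))}
 =\frac{k^2x\bar x}{V(x)+k^2x\bar x}.
 \label{eq:rho}
\end{equation}
By Taylor's formula with integral remainder,
\begin{equation}
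 D(x\Vert s)=\int_s^x(x-y)\,\frac{dy}{y\bar y},\qquad
 D(q(x)\Vert q)=\int_s^x(x-y)\,\rho^2(y)\,\frac{dy}{y\bar y}.
 \label{eq:taylor}
\end{equation}
Thus $S\le1$, and letting $x\to s$ gives $S\ge\rho^2(s)$.

\section{The proof strategy: two explicit lower bounds for \texorpdfstring{$S$}{S}}
\label{sec:strategy}

Define
\begin{equation}
 \Gamma=V^2-c\bar c\,d\bar d
 =k\,(c-d)\bigl(\bar s^2c\bar c-s^2d\bar d\bigr).
 \label{eq:gamma}
\end{equation}
The factorization uses $1-2s\bar s=s^2+\bar s^2$ and $c\bar c-d\bar d=k(c-d)$.

\begin{proposition}
\label{prop:correlation}
If $\Gamma\le0$, then $J\le\phi(\rho^2(s))$, with equality only for a DSBS.
\end{proposition}

When $\Gamma>0$, we have $V>0$, and we define the \emph{reflected input} $r$ and
its divergence ratio $R$ by
\begin{equation}
 r=\frac{\bar s\,c\bar c}{V},\qquad
 \bar r=\frac{s\,d\bar d}{V},\qquad
 R=\frac{D(q(r)\Vert q)}{D(r\Vert s)}\le S.
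 \label{eq:r}
\end{equation}
Here $r\ne s$, because
\begin{equation}
 V\,(r-s)=\bar s^2c\bar c-s^2d\bar d.
 \label{eq:r-s}
\end{equation}

\begin{proposition}
\label{prop:reflection}
If $\Gamma>0$, then $J<\phi(R)$.
\end{proposition}

The next two sections prove these propositions.

\section{The case \texorpdfstring{$\Gamma\le0$}{Gamma <= 0}: the correlation suffices}
\label{sec:correlation}

\begin{proof}[Proof of Proposition~\ref{prop:correlation}]
Join the independent pair with marginals $(s,q)$ to the given pair through the
channels
\[
 c_t=q-ts,\qquad d_t=\bar q-t\bar s,\qquad 0\le t\le k.
\]
The marginals stay fixed, $1-c_t-d_t=t$, and $0<c_t,d_t<1$ for $t<k$. Let $V_t$
and $\Gamma_t$ be the corresponding values of $V$ and $\Gamma$, so that
$V_t=q\bar q-t^2s\bar s>0$ for $t<k$. The functions
\[
 j(t)=H(q)-\bar sH(c_t)-sH(d_t),\qquad
 \psi(t)=\phi\!\left(\frac{t^2s\bar s}{q\bar q}\right)
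\]
are continuous on $[0,k]$ and vanish together with their derivatives at $0$.
For $0<t<k$,
\begin{equation}
 j''(t)=\frac{\bar ss^2}{c_t\bar c_t}+\frac{s\bar s^2}{d_t\bar d_t}
 =\frac{s\bar s\,V_t}{V_t^2-\Gamma_t},
 \qquad
 \psi''(t)=\frac{s\bar s}{V_t}.
 \label{eq:second}
\end{equation}
Put $m=2s-1$ and $n=2q-1$. The factorization \eqref{eq:gamma} reads
$\Gamma_t=t(n-tm)(ts\bar sn-q\bar qm)$, that is,
\[
 \frac{\Gamma_t}{t^2}
 =s\bar s\,n^2+q\bar q\,m^2-mn\left(\frac{q\bar q}{t}+ts\bar s\right).
\]
If $m=n=0$, the pair is a DSBS and $j=\psi$. Otherwise $\Gamma_k\le0$ forces
$mn>0$, so $\Gamma_t/t^2$ has positive derivative $mnV_t/t^2$ on $(0,k)$. Hence
$\Gamma_t<0$ there, and \eqref{eq:second} gives $j''<\psi''$. Integrating twice
yields $J=j(k)<\psi(k)=\phi(\rho^2(s))$.
\end{proof}

\section{The case \texorpdfstring{$\Gamma>0$}{Gamma > 0}: the reflected input suffices}
\label{sec:reflection}

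Relabeling both variables replaces $(s,c,d,r)$ by $(\bar s,d,c,\bar r)$ and
preserves $J$, $\Gamma$, and $R$. By \eqref{eq:gamma} and \eqref{eq:r-s}, we may
therefore assume
\begin{equation}
 c>d,\qquad r>s.
 \label{eq:region}
\end{equation}
The input $s$ stays fixed throughout this section. When $d>0$, we have $r<1$ and
write
\[
 L=\ell(r)-\ell(s)>0,\qquad \Delta=\ell(q(r))-\ell(q)>0.
\]

\subsection{Two consequences of the reflection symmetry}

\begin{lemma}
\label{lem:symmetry}
If \eqref{eq:region} holds and $d>0$, then $\rho^2(s)\le R\le k\Delta/L$.
\end{lemma}

\begin{proof}
For $0<x<1$, let $x'=\bar x\,c\bar c/V(x)$. Then
\[
 \ell(x)+\ell(x')=\log\frac{c\bar c}{d\bar d},\qquad
 x+x'=1+k(c-d)\frac{x\bar x}{V(x)}.
\]
By the first identity, $x\mapsto x'$ is a reflection of the log-odds, and it
exchanges $s$ and $r$. By the second identity, \eqref{eq:rho}, and $c>d$, the
value $\rho^2(x)$ is an increasing function of $x+x'$. In particular,
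$\rho^2(x')=\rho^2(x)$.

Let $X$ be a random variable with $\ell(X)$ uniform on $[\ell(s),\ell(r)]$. Then
$X'$ has the same law as $X$, and \eqref{eq:taylor} and \eqref{eq:rho} give
\[
 R=\frac{E[(r-X)\rho^2(X)]}{E[r-X]},\qquad
 E[\rho^2(X)]=\frac1L\int_s^r\frac{k^2\,dx}{q(x)(1-q(x))}=\frac{k\Delta}{L}.
\]
The function $k^2/\rho^2(x)=k^2+c\bar c/x+d\bar d/\bar x$ is convex and takes
equal values at $s$ and $r$. Thus $\rho^2(X)\ge\rho^2(s)$, which gives the lower
bound. A random variable has nonnegative covariance with an increasing function
of itself (Chebyshev's inequality), so
\[
 \Cov\bigl(X,\rho^2(X)\bigr)=\tfrac12\Cov\bigl(X+X',\rho^2(X)\bigr)\ge0.
\]
Therefore $R\le E[\rho^2(X)]$, which is the upper bound.
\end{proof}

\subsection{With \texorpdfstring{$J$}{J} fixed, \texorpdfstring{$R$}{R} decreases toward the symmetric channel}

We need one scalar inequality, whose proof is in Appendix~\ref{app:scalar}.

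\begin{lemma}
\label{lem:scalar}
Let $f(t)=e^t/(e^t-1)^2$. For $0<a<b$,
\[
 \frac1{b-a}\int_a^bf(t)\,dt<\frac{af(a)+bf(b)}{a+b}.
\]
\end{lemma}

We will apply it with $a=\ell(q)-\ell(c)$ and $b=\ell(\bar d)-\ell(q)$. Since
$H'=-\ell$, the partial derivatives of $J$ at any channel with $k>0$ are
\begin{equation}
 J_c=-\bar sa<0\quad(c>0),\qquad J_d=-sb<0\quad(d>0).
 \label{eq:gradient}
\end{equation}
Let a dot denote differentiation in the direction
$(\dot c,\dot d)=(-b/\bar s,\;a/s)$, so that $\dot J=0$.

\begin{lemma}
\label{lem:descent}
If \eqref{eq:region} holds and $d>0$, then $\dot R<0$.
\end{lemma}

\begin{proof}
We have $\dot q=-(a+b)$, and the derivative of $q(r)$ is
$k\dot r-ar/s-b\bar r/\bar s$. The partial derivatives of $D(x\Vert y)$ are
$\ell(x)-\ell(y)$ and $(y-x)/(y\bar y)$. Hence
\begin{equation}
 D(r\Vert s)\,\dot R
 =(k\Delta-RL)\,\dot r
 +\left[(a+b)\frac{k(r-s)}{q\bar q}
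 -\Delta\left(a\frac rs+b\frac{\bar r}{\bar s}\right)\right].
 \label{eq:Rdot}
\end{equation}

\emph{The first term is nonpositive.}
By Lemma~\ref{lem:symmetry}, it suffices to show $\dot r<0$. Since $q-c=ks$ and
$\bar d-q=k\bar s$, the mean value theorem for $\ell$ gives
$\dot d=k/(y\bar y)$ and $\dot c=-k/(z\bar z)$ for some $c<y<q<z<\bar d$. Thus
\[
 \frac c{\bar d}<\frac yz<-\frac{\dot c}{\dot d}
 <\frac{\bar y}{\bar z}<\frac{\bar c}{d}.
\]
The outer bounds say that $c/\bar d$ and $\bar c/d$ have negative derivatives.
So does $r/\bar r=(\bar s/s)(c/\bar d)(\bar c/d)$, as required.

\emph{The bracket is negative.}
Using $q=\bar sc+s\bar d$ and $\bar q=\bar s\bar c+sd$, we get from
\eqref{eq:r} that $q(r)=c\bar d\bar q/V$ and $1-q(r)=\bar cdq/V$. Therefore
$\Delta=b-a$, and in particular $a<b$. Next,
\[
 e^a-1=\frac{ks}{c\bar q},\qquad e^b-1=\frac{k\bar s}{dq},\qquad
 f(a)=\frac{c\bar c\,q\bar q}{k^2s^2},\qquad
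 f(b)=\frac{d\bar d\,q\bar q}{k^2\bar s^2},
\]
and, by \eqref{eq:r-s},
\[
 \int_a^bf(t)\,dt=\frac1{e^a-1}-\frac1{e^b-1}
 =\frac{\bar sc\bar q-sdq}{ks\bar s}
 =\frac{V\,(r-s)}{ks\bar s}.
\]
With $C=k^2s\bar s/(q\bar qV)>0$, these identities become
\[
 \frac rs=Cf(a),\qquad \frac{\bar r}{\bar s}=Cf(b),\qquad
 \frac{k(r-s)}{q\bar q}=C\int_a^bf(t)\,dt.
\]
The bracket in \eqref{eq:Rdot} is thus
\[
 C\left[(a+b)\int_a^bf(t)\,dt-(b-a)\bigl(af(a)+bf(b)\bigr)\right],
\]
which is negative by Lemma~\ref{lem:scalar}.
\end{proof}

\subsection{Following the level curve until \texorpdfstring{$\Gamma=0$}{Gamma = 0}}

\begin{proof}[Proof of Proposition~\ref{prop:reflection}]
Call the given channel $(c_0,d_0)$, where $d_0=0$ is allowed, and let $J_0>0$
and $R_0$ be its values of $J$ and $R$. On the triangle $c,d\ge0$, $c+d\le1$,
the function $J(c,d)$ is continuous, vanishes on $c+d=1$, and is strictly
decreasing in each variable by \eqref{eq:gradient}. Since $c_0>d_0$, there is
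$d_1\in(d_0,1/2)$ with $J(d_1,d_1)=J_0$. For each $d\in[d_0,d_1]$ there is then
a unique $c(d)\in[d,1-d)$ with $J(c(d),d)=J_0$. The function $c(d)$ is
continuous because its graph is compact. On $(d_0,d_1)$ it is differentiable,
with slope $-J_d/J_c=\dot c/\dot d$, by the implicit function theorem.

Along this curve, $\Gamma$ is positive at $d_0$ and zero at $d_1$. Let $d_*$ be
its first zero, and let $\rho_*^2$ be the value of $\rho^2(s)$ there. On
$[d_0,d_*)$, condition \eqref{eq:region} persists, so $R$ is continuous. On
$(d_0,d_*)$, Lemmas~\ref{lem:descent} and~\ref{lem:symmetry} show that $R$ is
strictly decreasing and at least $\rho^2(s)$. Consequently
\[
 R_0>\lim_{d\uparrow d_*}R\ge\rho_*^2.
\]
The channel at $d_*$ has $\Gamma=0$ and mutual information $J_0$, so
Proposition~\ref{prop:correlation} gives $J_0\le\phi(\rho_*^2)<\phi(R_0)$.
\end{proof}

\section{Completion of the proof}
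\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Independent pairs give equality. For a dependent pair, $\rho^2(s)\le S$, and
$R\le S$ when $\Gamma>0$. Propositions~\ref{prop:correlation}
and~\ref{prop:reflection} therefore give $J\le\phi(S)$, strictly unless the pair
is a DSBS.

Conversely, a DSBS has $J=\phi(k^2)$ and $\rho^2(1/2)=k^2$. Its divergence ratio
at the test input $(1+y)/2$ is $\phi(k^2y^2)/\phi(y^2)$, which is at most $k^2$
by the series in \eqref{eq:phi}. Hence $S=k^2$ and equality holds.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The bound \eqref{eq:intro} remains true when $s^*$ is replaced by a closed-form
lower bound: $\rho^2(s)$ if $\Gamma\le0$, and $R$ if $\Gamma>0$. The correlation
cannot serve in both cases. For example, $(s,c,d)=(1/2,1/2,1/10)$ has
$\Gamma>0$ and $r=25/34$, and
\[
 \phi(\rho^2(s))\approx0.0985,\qquad J\approx0.1017,\qquad
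 \phi(R)\approx0.1019.
\]

\section*{AI use}

This paper was written by an AI system. Unlike the proof in~\cite{guo}, the
proof given here has not been formalized.

\appendix

\section{The scalar inequality}
\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Write $f(t)=1/(2\cosh t-2)=g(t^{-2})$. Then
\[
 g'(t^{-2})=\frac{t^3\sinh t}{4(\cosh t-1)^2},\qquad
 \frac{d}{dt}\log g'(t^{-2})=\frac3t-\frac{2+\cosh t}{\sinh t}<0.
\]
The last step is the hyperbolic Cusa--Huygens inequality
(see~\cite{neuman-sandor}), which follows from
\[
 t(2+\cosh t)-3\sinh t=\sum_{n\ge2}\frac{2n-2}{(2n+1)!}\,t^{2n+1}>0.
\]
Since $t^{-2}$ decreases with $t$, the function $g$ is strictly convex. If
$h(t)=\alpha+\beta t^{-2}$ agrees with $f$ at $a$ and $b$, it follows that $f<h$
on $(a,b)$. Therefore
\[
 \frac1{b-a}\int_a^bf(t)\,dt<\frac1{b-a}\int_a^bh(t)\,dt
 =\alpha+\frac\beta{ab}
 =\frac{ah(a)+bh(b)}{a+b}
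 =\frac{af(a)+bf(b)}{a+b}.\qedhere
\]
\end{proof}

\end{document}
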